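\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oFq}{\overline{\mathbb{F}}_q}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\sep}{\mathrm{sep}}
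\newcommand{\Fw}{F\langle w\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Transcendence of twisted special $L$-values]{A short proof of the transcendence of twisted special $L$-values in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a Drinfeld module over $K=\FF_q(\theta)$ and let $\rho$ be an Artin representation of $G_K$ over $\oFq$. Ye proved that $L(\varphi^\vee,\rho,k)$ is transcendental for all integers $k\geq0$. In this article, we give a short proof, uniform in $k$, which needs neither a class formula nor an algebraic independence theorem. Dwork's trace formula shows that the $L$-value is a residue of a solution of a Frobenius difference equation, and the linear independence criterion of Anderson, Brownawell and Papanikolas shows that such a residue is zero or transcendental. As a consequence, we obtain the same result over every finite extension of $K$, as conjectured by Ye.
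\end{abstract}

\maketitle

\section{Introduction}

Special values of Goss $L$-series are usually shown to be transcendental by expressing them through logarithms on $t$-modules. For the Carlitz zeta values, the expression is due to Anderson and Thakur \cite{AT90} and the transcendence to Yu \cite{Yu91}. For more general $L$-values, one obtains a determinant of logarithms from Taelman's class formula \cite{Tae12} and its extensions by Fang \cite{Fan15} and by Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANDTR20}; see \cite{CGL26,GG26} for recent developments. The determinant is then handled by algebraic independence theorems, proved with Papanikolas's Tannakian theory \cite{Pap08} by Chang and Papanikolas \cite{CP12} for Drinfeld modules, and by Gezmi\c{s} and Namoijam \cite{GN26a} for their tensor products with powers of the Carlitz module.

Put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $G_K=\Gal(K^\sep/K)$. To a Drinfeld module
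$$\varphi_t=\theta+a_1\tau+\cdots+a_r\tau^r,\qquad a_r\neq0,$$
over $K$ and an Artin representation $\rho:G_K\to\GL_n(\oFq)$ one attaches the values $L(\varphi^\vee,\rho,k)$ recalled in \S\ref{ss:L}. Their transcendence was proved by Chang, El-Guindy and Papanikolas \cite{CEP18} for $k=0$ and Dirichlet characters of prime modulus, and by Gezmi\c{s} and Namoijam \cite{GN26b} for trivial $\rho$. Ye settled the general case, in \cite{Ye26a} for $k=0$ and in \cite{Ye26b} for $k\geq1$, by constructing Artin-twisted $t$-modules to which the method above applies. Our purpose is to give a simpler proof of Ye's theorem.

\begin{thm}[{Ye \cite[Theorem 1.1]{Ye26b}}]\label{thm:int}
For every Drinfeld module $\varphi$ over $K$, every Artin representation $\rho:G_K\to\GL_n(\oFq)$ and every integer $k\geq0$, the value $L(\varphi^\vee,\rho,k)$ is transcendental over $K$.
\end{thm}

For the Carlitz module $C$ one has $L(C^\vee,\rho,k-1)=L(\rho,k)$, which gives the following.

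\begin{cor}[{Ye \cite[Corollary 1.2]{Ye26b}}]
The Artin $L$-value $L(\rho,k)$ is transcendental over $K$ for all $k\geq1$.
\end{cor}

Our argument also proves \cite[Conjecture 1.3]{Ye26b}. The obstruction identified there is the lack of an algebraic independence theorem for several non-isogenous Drinfeld modules, and we do not need one.

\begin{thm}\label{thm:ext}
Theorem \ref{thm:int} remains true for Drinfeld modules over any finite extension $E$ of $K$ and Artin representations of $G_E$.
\end{thm}

The method is as follows. Consider the functions of $t$ arising from difference systems $f^{(1)}=\Theta f$, where $\Theta$ is the matrix of an effective $t$-motive. Their values at $t=\theta$ form a $\oK$-algebra $\mcP$, and their residues at simple poles at $t=\theta$ form an ideal $\mcI$ of $\mcP$. The key observation is that $\mcI\neq\mcP$, so that every non-zero element of $\mcI$ is transcendental. This follows in a few lines from the linear independence criterion of \cite{ABP04}. That criterion is the only deep result we use, and it is already the starting point of \cite{Pap08,CP12,GN26a}.

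It remains to write the $L$-value as a finite determinant with entries in $\mcP$ and with a single row in $\mcI$. By the trace formula, the $L$-value is a Fredholm determinant $\det(1-u)$. The operator $u$ agrees with a strictly triangular operator $v$ on a subspace of finite codimension, and the quotient by this subspace supplies the finite determinant. We never need to know the relations among its entries.

Several ideas are borrowed. The trace formula is Dwork's \cite{Dwo60}; it was brought to this setting by Taguchi and Wan \cite{TW96} and by Anderson \cite{And00}, and applied to special values by V.~Lafforgue \cite{Laf09} and Taelman \cite{Tae12}. The comparison of $u$ with $v$ is the classical Weinstein--Aronszajn treatment of perturbations of finite rank. The reduction to representations over $\FF_q$ by a norm is taken from \cite{Ye26a}. Our proof that $\mcI\neq\mcP$ is in the spirit of \cite[\S3.1.2]{ABP04} and of Andr\'e's division argument for $E$-functions \cite{Andre00}.

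Section \ref{sec:pre} expresses the $L$-value through a matrix $\Theta$ and collects the tools. Section \ref{sec:uv} produces the finite determinant. Theorems \ref{thm:int} and \ref{thm:ext} are proved in Section \ref{sec:tr}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
In addition to $A$, $K$ and $G_K$, we fix the following.
\begin{center}
\begin{tabular}{l@{\quad$=$\quad}p{0.76\textwidth}}
$K_\infty$ & $\FF_q(\!(1/\theta)\!)$, a local field of characteristic $p$.\\
$\CC_\infty$ & a completed algebraic closure of $K_\infty$.\\
$\oK$ & the field of elements of $\CC_\infty$ algebraic over $K$.\\
$\TT$ & the ring of series in $\CC_\infty[\![t]\!]$ converging for $|t|\leq1$.\\
$F$ & $\FF_q(\!(1/t)\!)$, with its $1/t$-adic absolute value.\\
$\iota$ & the isomorphism $F\to K_\infty$ sending $t$ to $\theta$.
\end{tabular}
\end{center}
The twists of $f=\sum c_it^i$ are $f^{(\nu)}=\sum c_i^{q^\nu}t^i$; this extends to rational functions and to matrices. Primes of $A$ are identified with their monic generators.

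\subsection{Twisted Goss $L$-series}\label{ss:L}
Let $\mfp\neq\mfl$ be primes of $A$, and fix an embedding of $\oK$ into an algebraic closure $\oK_\mfl$ of $K_\mfl$. With $V_\mfl(\varphi)$ the Tate module over $\oK_\mfl$, $I_\mfp$ an inertia group and $\Frob_\mfp$ an arithmetic Frobenius, put
$$Q_\mfp(X)=\det\bigl(1-X\Frob_\mfp\mid(V_\mfl(\varphi)^\vee\otimes\rho)^{I_\mfp}\bigr).$$
For a finite set $S$ of primes, put
$$L_S(\varphi^\vee,\rho,k)=\prod_{\mfp\notin S}Q_\mfp(\mfp^{-k})^{-1},$$
and omit $S$ when it is empty.

We recall why these factors lie in $\oK$. If $\varphi$ has good reduction at $\mfp$, the characteristic polynomial of $\Frob_\mfp$ on $V_\mfl(\varphi)$ lies in $A[X]$, is independent of $\mfl$, and has roots of absolute value $|\mfp|^{1/r}$ \cite[\S4.12]{Gos96}. In general, over a finite extension of $K_\mfp$, the module $V_\mfl(\varphi)$ is an extension of a representation with finite image by the Tate module of a Drinfeld module with good reduction \cite[\S7]{Dri74}. Thus the reciprocal roots of $Q_\mfp$ are always algebraic, of absolute value at most $1$. So $Q_\mfp(\mfp^{-k})\in\oK$, and it can vanish only if $k=0$ and $\varphi$ has bad reduction at $\mfp$. A vanishing factor must of course be omitted for the product to be defined. With this understood, the transcendence of $L_S(\varphi^\vee,\rho,k)$ does not depend on $S$.

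\subsection{Effective matrices and their $L$-values}\label{ss:eff}

\begin{Def}
A matrix $\Theta\in\Mat_N(\oK[t])$, $N\geq1$, is \emph{effective} if $\det\Theta=c(t-\theta)^h$ with $c\in\oK^\times$ and $h\geq0$. We then write
$$T=\Theta^{-1}=(t-\theta)^{-h}B,\qquad B\in\Mat_N(\oK[t]).$$
We call $\Theta$ \emph{positive} if moreover $T$ has entries in $\oK[\![1/t]\!]$ and is strictly lower triangular modulo $1/t$. This forces $h\geq1$.
\end{Def}

Let $\Theta\in\Mat_N(K[t])$ be positive, and let $S$ be a finite set of primes outside which the coefficients of $B$ are integral. For $\mfp\notin S$ of degree $d$, put
\begin{equation}\label{eq:Tp}
T_\mfp=TT^{(1)}\cdots T^{(d-1)}\bmod\mfp.
\end{equation}
Twisting permutes the factors cyclically, so $\det(1-T_\mfp)\in\FF_q(t)$. By positivity,
\begin{equation}\label{eq:small}
\det(1-T_\mfp)\equiv1\pmod{t^{-1}},\qquad T_\mfp\equiv0\pmod{t^{-\lfloor d/N\rfloor}}.
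\end{equation}
Hence the product
$$L_S(\Theta)=\prod_{\mfp\notin S}\det(1-T_\mfp)^{-1}$$
converges to a non-zero element of $F$. The next lemma is the usual dictionary between Tate modules and $t$-motives \cite{And86}.

\begin{lem}\label{lem:dict}
Suppose that $\rho$ takes values in $\GL_n(\FF_q)$, and let $k\geq0$. There is a positive $\Theta\in\Mat_{rn}(K[t])$ such that $L_S(\varphi^\vee,\rho,k)=\iota(L_S(\Theta))$ for all sufficiently large $S$.
\end{lem}

\begin{proof}
An element of the $t$-adic Tate module of $\varphi$ is a sequence $(x_i)_{i\geq0}$ in $K^\sep$ with $\varphi_t(x_0)=0$ and $\varphi_t(x_{i+1})=x_i$. Equivalently, it is a series $g=\sum x_it^i$ with $(t-\theta)g=\sum_{i=1}^ra_ig^{(i)}$. Choose an $\FF_q[\![t]\!]$-basis $g_1,\dots,g_r$ and put $\Upsilon=(g_j^{(i-1)})_{i,j}$. Modulo $t$ this is the Moore matrix of a basis of the $t$-torsion, so $\Upsilon\in\GL_r(K^\sep[\![t]\!])$. If $\rho_\varphi$ is the representation on the Tate module, then $\sigma\Upsilon=\Upsilon\rho_\varphi(\sigma)$ for $\sigma\in G_K$. Moreover $\Upsilon=T_\varphi\Upsilon^{(1)}$, where $T_\varphi$ has first row $(t-\theta)^{-1}(a_1,\dots,a_r)$, ones just below the diagonal, and zeros elsewhere. Since $\det T_\varphi=\pm a_r/(t-\theta)$, Cramer's rule shows that $T_\varphi^{-1}$ is effective.

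By Hilbert's Theorem 90, there is $Y\in\GL_n(K^\sep)$ with $\sigma Y=Y\rho^\vee(\sigma)$ for all $\sigma$. The matrix $T_\rho=Y(Y^{(1)})^{-1}$ is Galois invariant, so it lies in $\GL_n(K)$. Put
$$T'=T_\varphi\otimes T_\rho,\qquad T=(t-\theta)^{-k}T',\qquad Z=\Upsilon\otimes Y.$$
Then $\Theta=T^{-1}$ is positive and $Z=T'Z^{(1)}$. For almost all $\mfp$, the coefficients of $Z$ and $Z^{-1}$ are integral at a place above $\mfp$, because torsion points are integral wherever the $a_i$ and $a_r^{-1}$ are. Reducing at this place gives
$$Z\equiv T'_\mfp Z^{(\deg\mfp)}\equiv T'_\mfp\,Z\cdot(\rho_\varphi\otimes\rho^\vee)(\Frob_\mfp).$$
So $T'_\mfp$ has the characteristic polynomial of $(\rho_\varphi^\vee\otimes\rho)(\Frob_\mfp)$. As $T_\mfp=\mfp(t)^{-k}T'_\mfp$, we get $\iota(\det(1-T_\mfp))=Q_\mfp(\mfp^{-k})$.
\end{proof}

\subsection{Fredholm determinants and the trace formula}
A map of Banach spaces over $F$ is \emph{completely continuous} if it is a norm limit of continuous maps of finite rank. Such an endomorphism $u$ has a determinant $\det(1-u)\in F$, with the following properties \cite{Ser62}.
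\begin{itemize}
\item[(F1)] In a countable orthonormal basis, $\det(1-u)$ is the limit of the determinants of the upper left corners of the matrix of $1-u$.
\item[(F2)] The determinant is multiplicative, and $1-u$ is invertible if and only if $\det(1-u)\neq0$.
\item[(F3)] If $a:H_1\to H_2$ is completely continuous and $b:H_2\to H_1$ is continuous, then $\det(1-ab)=\det(1-ba)$.
\end{itemize}
We need the trace formula only for polynomial matrices, and we include Dwork's argument.

\begin{lem}[cf.\ \cite{Dwo60,And00}]\label{lem:trace}
Let $T=\sum_mD_m\theta^m$ be a polynomial in $\theta$ of degree at most $M$, with $D_m\in\Mat_N(\FF_q[1/t])$. Define $T_\mfp$ by \eqref{eq:Tp}, and let $U_M$ be the block matrix $(D_{qj-i})_{1\leq i,j\leq M}$. Then, as power series in $z$,
$$\det(1-zU_M)=\prod_\mfp\det(1-z^{\deg\mfp}T_\mfp)^{-1}.$$
\end{lem}

\begin{proof}
Lift the coefficients of $T$ from $\FF_q$ to its ring of Witt vectors, keeping the degree in $\theta$. Then $U_M$ is the matrix of $f(\theta)\mapsto T(\theta)f(\theta^q)$ on vectors of Laurent polynomials, modulo the stable submodule spanned by the monomials of degree $\geq0$ or $<-M$. The $\nu$-th iterate of this map is $f\mapsto T^{[\nu]}(\theta)f(\theta^{q^\nu})$, where $T^{[\nu]}(\theta)=T(\theta)T(\theta^q)\cdots T(\theta^{q^{\nu-1}})$ has degree at most $(q^\nu-1)M$. So $\Tr U_M^\nu$ is the sum over all $j\geq1$ of the coefficients of $\theta^{(q^\nu-1)j}$ in $\Tr T^{[\nu]}$. That is,
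$$(q^\nu-1)(\Tr U_M^\nu+\Tr D_0^\nu)=\sum_{\zeta^{q^\nu-1}=1}\Tr T^{[\nu]}(\zeta).$$
Multiply by $z^\nu/\nu$, sum over $\nu\geq1$ and exponentiate. With $\Delta(z)=\det(1-zU_M)\det(1-zD_0)$, this gives
$$\Delta(z)/\Delta(qz)=\prod\det\bigl(1-z^dT^{[d]}(\zeta)\bigr)^{-1}.$$
Here the product runs over the orbits of $\zeta\mapsto\zeta^q$ on the roots of unity of order prime to $p$, and $d$ is the length of the orbit. Now reduce modulo $p$. Then $\Delta(qz)$ becomes $1$, the orbits become the primes $\mfp\neq\theta$, and $\det(1-zD_0)$ accounts for $\mfp=\theta$.
\end{proof}

\subsection{The criterion of Anderson, Brownawell and Papanikolas}

\begin{thm}[{\cite[Theorem 3.1.1 and Proposition 3.1.3]{ABP04}}]\label{thm:ABP}
Let $\Phi\in\Mat_N(\oK[t])$ be effective, and let $\psi\in\TT^N$ be a column vector with $\psi^{(-1)}=\Phi\psi$. Then the entries of $\psi$ are entire. For each row vector $\ell\in\oK^N$ with $\ell\psi(\theta)=0$, there is a row vector $P\in\oK[t]^N$ with $P(\theta)=\ell$ and $P\psi=0$.
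\end{thm}

We also use the entire function $\Omega=(-\theta)^{-q/(q-1)}\prod_{i\geq1}(1-t/\theta^{q^i})$. It satisfies $\Omega^{(-1)}=(t-\theta)\Omega$ and $\Omega(\theta)\neq0$.

\section{The operators $u$ and $v$}\label{sec:uv}

In this section $\Theta\in\Mat_N(K[t])$ is positive and $B\in\Mat_N(A[t])$, so that $L(\Theta)=L_\varnothing(\Theta)$ is defined. Put $w=t/\theta$, and let $\Fw$ be the ring of power series in $w$ over $F$ whose coefficients tend to $0$. We work in the Banach space
$$H=(w\Fw)^N,$$
with the orthonormal basis $w^je_a$ ($j\geq1$, $1\leq a\leq N$). Let $\tau$ be the $F$-linear substitution $\theta\mapsto\theta^q$, that is, $w\mapsto t^{1-q}w^q$. It is completely continuous on $H$ because $\tau(w^j)\to0$.

Expand $T=\sum_{m\geq0}D_m\theta^m$. Then $D_m\in\Mat_N(\FF_q[1/t])$, and the matrices $t^mD_m$ are bounded since $T=t^{-h}(1-\theta/t)^{-h}B$. Multiplying by this series and deleting the non-negative powers of $\theta$ therefore defines a continuous operator $[T]$ on $H$:
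$$[T](w^je_a)=\sum_{0\leq m<j}w^{j-m}\,t^mD_me_a.$$
We define $u=\tau\circ[T]$.

\begin{lem}\label{lem:fred}
We have $L(\Theta)=\det(1-u)$.
\end{lem}

\begin{proof}
With respect to the vectors $\theta^{-j}e_a$, the operator $[T]\circ\tau$ has the block matrix $(D_{qj-i})_{i,j\geq1}$. Rescaling a basis does not change principal minors, so (F3) and (F1) give $\det(1-u)=\lim_M\det(1-U_M)$. Modulo $t^{-\nu}$, the matrix $T$ is a polynomial in $\theta$. For large $M$, Lemma \ref{lem:trace} and \eqref{eq:small} thus give a congruence of polynomials in $z$,
$$\det(1-zU_M)\prod_{\deg\mfp<\nu N}\det(1-z^{\deg\mfp}T_\mfp)\equiv1\pmod{t^{-\nu}}.$$
Put $z=1$, and let first $M$ and then $\nu$ tend to infinity.
\end{proof}

We compare $u$ with an operator in which the product with $T$ is not truncated. Put $\delta=\deg_\theta B$ and $J=2\delta$. For $y\in H$, let $y^\sharp\in w^JH$ be obtained by removing the terms in $w,\dots,w^J$. Define
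$$v(y)=T^{(1)}\tau(y^\sharp),\qquad\text{where}\quad T^{(1)}=\theta^{-qh}(t\theta^{-q}-1)^{-h}B^{(1)}$$
is expanded in powers of $1/\theta$. Since $t\theta^{-q}=t^{1-q}w^q$ has norm less than $1$, the entries of $\theta^{-q\delta}T^{(1)}$ lie in the ring
$$\mcO=\Fw\cap\FF_q[t][\![1/\theta]\!]\subseteq F[\![w]\!].$$
So $v$ is a completely continuous map $H\to w^JH$. It kills $w^je_a$ if $j\leq J$. If $j>J$, it sends $w^je_a$ to a multiple of $w^{q(j-\delta)}$, and $q(j-\delta)>j$. Thus $v$ strictly raises the order in $w$. By (F1) and (F2), $\det(1-v)=1$ and $1-v$ is invertible.

Put $s=N(J+h)$, and let $\lambda_1,\dots,\lambda_s$ be the linear forms on $H$ whose values at $y$ are
\begin{itemize}
\item[(a)] the coefficients of $w,\dots,w^J$ in the entries of $y$;
\item[(b)] the first $h$ Taylor coefficients at $w=1$ of the entries of $y^\sharp$.
\end{itemize}

\begin{prop}\label{prop:det}
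There are $\kappa\in\FF_q(t)^\times$ and $y_1,\dots,y_s\in H$ such that $(1-v)y_j\in\FF_q[t,1/\theta]^N$ for all $j$ and
$$L(\Theta)=\kappa\det\bigl(\lambda_i(y_j)\bigr)_{1\leq i,j\leq s}.$$
\end{prop}

\begin{proof}
The common kernel of the $\lambda_i$ is $H'=\theta^{-J}(w-1)^hH$. For $y=\theta^{-J}(w-1)^hy'$ with $y'\in H$, we have $[T]y=\theta^{-J-h}By'$. Indeed, if $y'$ is a polynomial in $w$, the right side equals $Ty$ and has no terms to delete; the general case follows by continuity. Applying $\tau$ gives $u(y)=v(y)$.

Hence $\Gamma=(1-v)^{-1}(1-u)$ is the identity on $H'$, so $1-\Gamma$ factors through $H/H'$. By Lemma \ref{lem:fred}, (F2) and (F3),
$$L(\Theta)=\det(1-v)\det\Gamma=\det(\Gamma\mid H/H').$$
Division by $w^J(w-1)^h$ shows that the $w^je_a$ with $j\leq J+h$ form a basis of $H/H'$. Multiplying them by a large power of $t$, we get a basis $\varepsilon_1,\dots,\varepsilon_s$ with $(1-u)\varepsilon_j\in\FF_q[t,1/\theta]^N$. Take $y_j=\Gamma\varepsilon_j$ and $\kappa=\det(\lambda_i(\varepsilon_j))^{-1}$.
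\end{proof}

\begin{eg}
For $\Theta=t-\theta$ we have $J=0$ and $s=1$, and $\lambda_1$ is evaluation at $w=1$. With $\varepsilon_1=w$ we find $(1-u)\varepsilon_1=t\theta^{-1}-\theta^{-q}$ and
$$y_1=\sum_{\nu\geq0}\frac{t\theta^{-q^\nu}-\theta^{-q^{\nu+1}}}{(t-\theta^q)\cdots(t-\theta^{q^\nu})}.$$
Setting $t=\theta$ and telescoping, we recover Carlitz's formula
$$\prod_\mfp(1-\mfp^{-1})^{-1}=\sum_{\nu\geq0}\frac1{(\theta-\theta^q)\cdots(\theta-\theta^{q^\nu})}=\log_C(1).$$
\end{eg}

\section{Transcendence of $L(\Theta)$}\label{sec:tr}

\subsection{Some lemmas}
Call a column vector $f$ over $\TT$, of any length, a \emph{solution} if $f^{(1)}=\Theta f$ for some effective matrix $\Theta$. Let $W(f)$ be the $\oK[t]$-span of its entries; it is stable under $g\mapsto g^{(1)}$. Let $\mcR\subseteq\TT$ be the union of all the $W(f)$. The constant $1$ is a solution, and so are direct sums and Kronecker products of solutions. Hence $\mcR$ is a $\oK[t]$-algebra.

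\begin{lem}\label{lem:div}
Let $f$ be a solution. Every $g\in W(f)$ is meromorphic on $\CC_\infty$. If $g$ is regular and vanishes at $t=\theta$, then $g/(t-\theta)\in W(f)$.
\end{lem}

\begin{proof}
Let $f^{(1)}=\Theta f$ with $\Theta^{-1}=(t-\theta)^{-h}B$, and let $V$ be the $\oK[t]$-span of the entries of $f^{(1)}$. Then
$$(t-\theta)^hW(f)\subseteq V\subseteq W(f).$$
The vector $\psi=\Omega^hf^{(1)}$ satisfies $\psi^{(-1)}=B\psi$, and $B$ is effective. By Theorem \ref{thm:ABP}, $\psi$ is entire. So $f^{(1)}$ is meromorphic and regular at $\theta$, and the first assertion follows.

Suppose that an element $Qf^{(1)}$ of $V$ vanishes at $\theta$, where $Q$ is a row of polynomials. Theorem \ref{thm:ABP} gives $P$ with $P(\theta)=Q(\theta)$ and $Pf^{(1)}=0$. Therefore $Qf^{(1)}=(Q-P)f^{(1)}\in(t-\theta)V$. If $g(\theta)=0$, we can apply this $h+1$ times, starting from $(t-\theta)^hg\in V$, and we get $g/(t-\theta)\in V$.
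\end{proof}

Now put
\begin{align*}
\mcP&=\{g(\theta)\mid g\in\mcR\text{ is regular at }\theta\},\\
\mcI&=\{\Res_{t=\theta}g\mid g\in\mcR\text{ has at most a simple pole at }\theta\}.
\end{align*}
Since $\mcR$ is a $\oK[t]$-algebra, $\mcP$ is a $\oK$-algebra and $\mcI$ is an ideal of $\mcP$.

\begin{lem}\label{lem:ideal}
We have $\mcI\cap\oK=\{0\}$.
\end{lem}

\begin{proof}
Otherwise some $g\in\mcR$ has a simple pole at $\theta$ with residue $1$. Choose a solution $f$ such that $W(f)$ contains $g$ and $1$. Lemma \ref{lem:div}, applied to $(t-\theta)g-1$, gives $g-1/(t-\theta)\in W(f)$. So $W(f)$ contains $1/(t-\theta)$, and hence its twists $1/(t-\theta^{q^i})$ for all $i\geq0$. These span a $\oK[t]$-module which is not finitely generated, whereas $W(f)$ is noetherian.
\end{proof}

\begin{lem}\label{lem:entries}
In the setting of Section \ref{sec:uv}, let $y\in H$ be such that $(1-v)y\in\FF_q[t,1/\theta]^N$. Then:
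\begin{enumerate}
\item $\iota(\lambda_i(y))\in\mcP$ for $1\leq i\leq s$;
\item $\ell\cdot\iota(y^\sharp|_{w=1})\in\mcI$ for every row vector $\ell\in K^N$ with $\ell\,\Theta|_{t=\theta}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\bfm=(1-v)y$ and $x=y^\sharp$. Since $v(y)\in w^JH$, the forms of type (a) take the same values at $y$ as at $\bfm$, and these lie in $\FF_q(t)$. For the same reason,
\begin{equation}\label{eq:x}
x=\bfm^\sharp+T^{(1)}\tau(x).
\end{equation}
Thus $x=\sum_{\nu\geq0}v^\nu(\bfm^\sharp)$ in the $w$-adic topology, and so $x\in\mcO^N$.

An element of $\mcO$ is a series $\sum_{i,j\geq0}c_{ij}t^i\theta^{-j}$ over $\FF_q$ with only finitely many terms having $j-i$ below any given bound. We may therefore regard it as a power series in $t$ over $K_\infty$ converging for $|t|\leq|\theta|$. Under this embedding $\mcO\subseteq\TT$, the map $\tau$ becomes twisting, and
\begin{equation}\label{eq:ev}
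g(\theta)=\iota(g|_{w=1})\qquad(g\in\mcO).
\end{equation}
As $t-\theta$ is a unit of $\TT$, the vector $f=Tx$ lies in $\TT^N$, and \eqref{eq:x} reads
$$\begin{pmatrix}1\\f\end{pmatrix}^{(1)}=\begin{pmatrix}1&0\\-\bfm^\sharp&\Theta\end{pmatrix}\begin{pmatrix}1\\f\end{pmatrix}.$$
This matrix is effective. So the entries of $f$, of $x=\Theta f$, and of all $x^{(\nu)}$ with $\nu\geq0$ lie in $\mcR$.

In (2), the row $\ell\Theta/(t-\theta)$ has polynomial entries. Hence $\ell x/(t-\theta)=\ell\Theta f/(t-\theta)$ lies in $\mcR$. It has at most a simple pole at $\theta$, with residue $\ell x(\theta)$. By \eqref{eq:ev}, this proves (2).

It remains to prove (1) for the forms of type (b). Choose $\nu\geq1$ with $q^\nu\geq h$, and iterate \eqref{eq:x}:
$$x=\sum_{0\leq i<\nu}v^i(\bfm^\sharp)+T^{(1)}\cdots T^{(\nu)}\tau^\nu(x).$$
The entries of the finite sum and of $T^{(1)}\cdots T^{(\nu)}$ are rational functions of $w$ over $\FF_q(t)$, regular at $w=1$. The vector $\tau^\nu(x)$ is a power series in $w^{q^\nu}$, so it is congruent to $\tau^\nu(x)|_{w=1}$ modulo $w^{q^\nu}-1=(w-1)^{q^\nu}$. The first $h$ Taylor coefficients of $x$ at $w=1$ are therefore $\FF_q(t)$-linear combinations of $1$ and the entries of $\tau^\nu(x)|_{w=1}$. By \eqref{eq:ev}, $\iota$ maps the latter to the entries of $x^{(\nu)}(\theta)$, which lie in $\mcP$.
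\end{proof}

\subsection{The proof of Theorem \ref{thm:int}}\label{ss:proof}

\begin{thm}\label{thm:main}
If $\Theta\in\Mat_N(K[t])$ is positive, then $\iota(L_S(\Theta))$ is transcendental over $K$.
\end{thm}

\begin{proof}
Replacing $T$ by $b^{q-1}T$, with $0\neq b\in A$, does not change $T_\mfp$ for $\mfp\nmid b$. Since each Euler factor lies in $\FF_q(t)^\times$, we may assume that $B\in\Mat_N(A[t])$ and $S=\varnothing$.

Let $y_1,\dots,y_s$ be as in Proposition \ref{prop:det}. By Lemma \ref{lem:entries}(1), the matrix $\Lambda=(\iota(\lambda_i(y_j)))$ has entries in $\mcP$. Since $h\geq1$, the coordinates of $y\mapsto y^\sharp|_{w=1}$ are among the $\lambda_i$, and there is a non-zero row $\ell\in K^N$ with $\ell\,\Theta|_{t=\theta}=0$. By Lemma \ref{lem:entries}(2), a non-trivial $K$-linear combination of the rows of $\Lambda$ has all its entries in $\mcI$. After a row operation, expansion along that row gives $\det\Lambda\in\mcI$. Thus $\iota(L(\Theta))\in\mcI$. It is non-zero by \eqref{eq:small}, and so it is transcendental by Lemma \ref{lem:ideal}.
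\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
The image of $\rho$ lies in $\GL_n(\FF_{q^e})$ for some $e$. Let $\rho_0:G_K\to\GL_{ne}(\FF_q)$ be the underlying representation over $\FF_q$. Over $\oFq$, it is the direct sum of the conjugates of $\rho$ under $\Gal(\FF_{q^e}/\FF_q)$. So for large $S$, the value $L_S(\varphi^\vee,\rho_0,k)$ is the norm of $L_S(\varphi^\vee,\rho,k)$ from $\FF_{q^e}(\!(1/\theta)\!)$ to $K_\infty$. This norm is transcendental by Lemma \ref{lem:dict} and Theorem \ref{thm:main}. The conjugates of an element algebraic over $K$ are algebraic over $K$, so $L_S(\varphi^\vee,\rho,k)$ is transcendental. By \S\ref{ss:L}, so is $L(\varphi^\vee,\rho,k)$.
\end{proof}

\subsection{Finite extensions}
Let $E\subseteq\oK$ be a finite extension of $K$. For a prime $\mfP$ of $E$ above $\mfp$, with residue field $\FF_\mfP$, put $\Nm\mfP=\mfp^{[\FF_\mfP:\FF_\mfp]}$. For $\varphi$ and $\rho$ over $E$, the value $L(\varphi^\vee,\rho,k)$ is the product of the factors $Q_\mfP((\Nm\mfP)^{-k})^{-1}$.

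\begin{proof}[Proof of Theorem \ref{thm:ext}]
Subsections \ref{ss:L} and \ref{ss:eff} and the norm argument of \S\ref{ss:proof} apply over $E$, with $\Nm\mfP$ in place of the polynomial $\mfp$ and $d=[\FF_\mfP:\FF_q]$. So it suffices to extend Theorem \ref{thm:main} to positive matrices $\Theta\in\Mat_N(E[t])$.

Let $E_0$ be the separable closure of $K$ in $E$. The primes of $E$ and $E_0$ correspond bijectively and have the same residue fields. Raising every entry of $\Theta$ to the power $q^\nu$, for large $\nu$, gives a positive matrix over $E_0[t]$ whose $L$-value is $L_S(\Theta)^{q^\nu}$. We may thus assume that $E/K$ is separable.

Fix a basis $(b_i)$ of $E/K$. By separability $(b_i^q)$ is also a basis; let $\Xi$ be the matrix whose columns are its coordinates. For a matrix $X$ over $E(t)$, let $R(X)$ be the matrix over $K(t)$ obtained by replacing each entry by its multiplication matrix. In coordinates, the map $x\mapsto Tx^{(1)}$ on $E(t)^N$ becomes $x\mapsto\widetilde Tx^{(1)}$, with $\widetilde T=R(T)(I_N\otimes\Xi)$. The matrix $\widetilde\Theta=\widetilde T^{-1}$ has entries in $K[t]$. It is effective because $\det R(\Theta)$ is the norm of $\det\Theta$, and it is positive because $\widetilde T$ is strictly block lower triangular modulo $1/t$.

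Finally, $\det(1-T_\mfP)$ is the determinant over $\FF_q(t)$ of $x\mapsto x-Tx^{(1)}$ on $\FF_\mfP(t)^N$. Indeed, after extension of scalars to $\oFq(t)$, this space splits into $d$ summands which are permuted cyclically by the map $x\mapsto Tx^{(1)}$, and the $d$-th power of this map is $T_\mfP$. The same description holds for $\det(1-\widetilde T_\mfp)$. For almost all $\mfp$, the $b_i$ reduce to an $\FF_\mfp$-basis of $\prod_{\mfP\mid\mfp}\FF_\mfP$, and therefore
$$\det(1-\widetilde T_\mfp)=\prod_{\mfP\mid\mfp}\det(1-T_\mfP).$$
The $L$-values of $\Theta$ and $\widetilde\Theta$ thus agree up to a factor in $\FF_q(t)^\times$, and Theorem \ref{thm:main} applies to $\widetilde\Theta$.
\end{proof}

\end{document}
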